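# Equivalence of Queries with Outer Joins under Bag Semantics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equivalence problem for SQL queries with outer joins and for SPARQL queries with optional patterns. Under set semantics, Pichler and Skritek (2014) proved it undecidable already for well-designed SPARQL with projection. Both languages keep duplicates by default, and we show that under this bag semantics the problem is decidable.

For SQL, we allow selection, projection, product, additive union, arbitrarily nested left, right and full outer joins, comparisons, and stored nulls. Only null tests are restricted, and some restriction on them is necessary. For SPARQL, we allow projections of unions of weakly well-designed patterns. If two such queries with at most $\ell$ table occurrences or triple patterns differ on a database, then they differ on $O(\ell^2\log\ell)$ of its rows. For SQL this bound is optimal. In both languages, equivalence is complete for the counting class $\mathrm{C_=P^{NP}}$. It remains $\mathrm{C_=P}$-hard for well-designed queries without unions or filters.

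**Keywords:** query equivalence, bag semantics, outer joins, SPARQL, counting complexity

## 1 Introduction

**Motivation.** An optimizer may replace one query by another only if the two are equivalent. For conjunctive queries under set semantics, equivalence is NP-complete [4]. SQL and SPARQL do not remove duplicates unless asked to, so the notion they need is *bag equivalence*. For conjunctive queries this amounts to isomorphism [5]. It stays decidable with unions, comparisons and negated atoms [8], although bag containment of unions is undecidable [17]. Chen and Mengel [6] decide when two existential positive formulas always have equally many answers. None of these languages has outer joins.

**Outer Joins.** An outer join keeps the rows that have no partner and pads them with nulls. Its SPARQL counterpart is the OPTIONAL operator. The optimization literature provides rewrite rules and normal forms for outer joins [11, 12, 20], while the equivalence problem has been classified mainly for SPARQL. Without projection, equivalence is NP-complete for the *well-designed* patterns of Pérez, Arenas and Gutierrez [24], by [21]. It is $\Pi^p_2$-complete for the *weakly well-designed* patterns of Kaminski and Kostylev, which cover almost all patterns found in practice [18]. With projection, it is undecidable already for well-designed patterns [25].

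These results assume set semantics. Since projection creates duplicates, the last one does not apply to the default semantics of SELECT. The canonical forms of Salas and Hogan [26] do respect duplicates, but are complete only for a fragment without OPTIONAL. To our knowledge, the decidability of bag equivalence for queries with both outer joins and projection has been open.

**Small Counterexamples.** Practical equivalence checkers either attempt a proof that may fail [23] or search for a counterexample of bounded size [9, 15]. A bounded search becomes a decision procedure once we know where it can stop. Cohen [7] recently raised this issue and gave such bounds for conjunctive queries with duplicate elimination, including certain keys and comparisons. Her language is incomparable with ours, as it has no outer joins.

The usual way to shrink a counterexample is to keep only the rows used by one derivation of an answer [8, 13]. This fails for outer joins. A padded answer asserts that no partner exists anywhere in the database, so deleting rows can create answers.

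**Contributions.** We consider the *admissible* SQL queries of Definition 4, which include all outer-join queries without null tests, and the weakly well-designed SPARQL queries of Definition 7. We prove the following.

1. Two inequivalent queries with at most $\ell$ table occurrences or triple patterns each differ on a database with fewer than $64\ell^2\log_2(2\ell)$ rows. Hence bag equivalence is decidable.
2. For SQL, this bound is optimal up to a constant factor. Decidability extends to schemas with keys and acyclic foreign keys.
3. Bag equivalence is $\mathrm{C_=P^{NP}}$-complete in both languages.
4. For well-designed SPARQL without unions or filters, bag equivalence is $\mathrm{C_=P}$-hard. Unless the polynomial hierarchy collapses, it therefore has no characterization by isomorphisms or other polynomial-size certificates.

**Table 1.** Equivalence of queries with outer joins and projection.

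| Queries | Set semantics | Bag semantics |
|---|---|---|
| Well-designed SPARQL, no unions or filters | undecidable [25] | $\mathrm{C_=P}$-hard and in $\mathrm{C_=P^{NP}}$ (Theorem 24) |
| (Weakly) well-designed SPARQL with unions and filters | undecidable [25] | $\mathrm{C_=P^{NP}}$-complete (Theorem 24) |
| Admissible SQL queries | undecidable (Remark 8) | $\mathrm{C_=P^{NP}}$-complete (Theorem 18) |
| SQL queries with arbitrary null tests | undecidable | undecidable (Remark 5) |

For the size bound, we write the difference of two multiplicities as a signed sum of monotone DNFs of small width, whose variables are the rows of the database. On a minimal counterexample, this sum is a multiple of the conjunction of all the variables. We show that it must then have exponentially many terms, whereas a query supplies only polynomially many.

The estimate behind this (Lemma 16) is a monotone relative of Håstad's switching lemma [14] and of Mansour's bound on the Fourier coefficients of a DNF [22]. The complexity upper bound compares two counts on a small witness through a GapP function, as Badia et al. [2] do for queries over provenance semirings. The last reduction uses the parity gadget of Cai, Fürer and Immerman [3]. Two short proofs are placed in Appendix A.

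## 2 Preliminaries

This section defines the two query languages and a description of their answers that serves for both. Logarithms are in base 2. We write $[k]=\{1,\dots,k\}$, and $\mathbf 1[P]$ for the truth value of a statement $P$.

### 2.1 Databases and conditions

**Definition 1 (Databases).** A *schema* lists table names and their columns. A *tuple* has entries in $\mathbb Q\cup\{\bot\}$, where $\bot$ is the null. A *stored row* consists of an identifier, a table name, and a tuple of the right arity. A *database* is a finite set of stored rows with distinct identifiers.

Queries do not see identifiers, so tables are bags. We write $t\sqsubseteq t'$ if $t'$ agrees with $t$ wherever $t$ is not null.

**Definition 2 (Conditions).** A *comparison* relates two columns or constants by $=$, $\neq$, $<$ or $\le$. It is *unknown* if an argument is null. A *null test* asks whether a column is null, and is always true or false. A *condition* is built from comparisons and null tests with $\wedge,\vee,\neg$, and is evaluated in the three-valued logic of SQL.

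By induction, a condition without null tests that is true or false keeps its value when nulls are filled in. In particular:

$$\text{if $\theta$ has no null test, $\theta(t)$ is true, and $t\sqsubseteq t'$, then $\theta(t')$ is true.}\tag{1}$$

### 2.2 Outer-join queries and their bag semantics

**Definition 3 (Outer-join queries).** An *outer-join query* (OJQ) is given by the grammar

$$Q::=R\mid\sigma_\theta(Q)\mid\pi_L(Q)\mid Q\times Q\mid Q\uplus Q\mid \mathrm{LJ}_\theta(Q,Q)\mid \mathrm{FJ}_\theta(Q,Q).$$

Here $R$ is a table name, $\theta$ is a condition, and $L$ is a list of columns, constants and nulls. The *answers* to $Q$ on $D$ form a bag $Q(D)$. Selection keeps the tuples on which $\theta$ is true, projection keeps duplicates, $\times$ multiplies multiplicities, and $\uplus$ adds them.

Tuples $t_1,t_2$ of the two operands of an outer join are *partners* if $\theta(t_1t_2)$ is true. The *left join* $\mathrm{LJ}_\theta(Q_1,Q_2)$ returns $\sigma_\theta(Q_1\times Q_2)$, together with each copy of an answer to $Q_1$ that has no partner among the answers to $Q_2$, padded with nulls. The *full join* $\mathrm{FJ}_\theta(Q_1,Q_2)$ also returns, padded, each copy of an answer to $Q_2$ that has no partner. The right operand of a left join and both operands of a full join are *null-supplying*.

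A right outer join is a left join followed by a permutation of columns.

**Definition 4 (Admissible queries).** An OJQ is *plain* if each of its null tests lies in a selection whose operand contains no outer join. An OJQ is *admissible* if each of its outer joins has a condition without null tests and has plain null-supplying operands.

Every OJQ without null tests is admissible. So is the idiom `LEFT JOIN … WHERE … IS NULL` for an anti-join with a plain table expression, provided that it is not itself inside a null-supplying operand.

**Remark 5.** Some restriction on null tests is necessary. It is folklore that nested anti-joins express relational algebra up to multiplicities. By Trakhtenbrot's theorem, it is then undecidable whether an arbitrary OJQ is equivalent to an empty query.

### 2.3 SPARQL queries and their bag semantics

For SPARQL, a database is an *RDF graph*, that is, a finite set of triples over an infinite set of constants. We also call its triples rows. Our patterns are those of [19], with filters allowed in blocks.

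**Definition 6 (SPARQL queries).** A *triple pattern* is a triple of constants and variables. A *block* is a non-empty finite set of triple patterns, possibly with a *filter*. A filter is a Boolean combination of equalities between constants and variables of the block. A *match* of a block in $D$ is an assignment to its variables that satisfies the filter and sends each triple pattern into $D$. *Patterns* and *queries* have the forms

$$P::=B\mid P\ \mathrm{OPT}\ P,\qquad Q::=\mathrm{SELECT}\ X\ (P\ \mathrm{UNION}\cdots\mathrm{UNION}\ P),$$

where $B$ is a block and $X$ is a finite set of variables.

A block returns each of its matches once. Two assignments are *partners* if they agree on their common domain. The pattern $P_1\ \mathrm{OPT}\ P_2$ returns $\mu_1\cup\mu_2$ for each pair of partners, with multiplicities multiplied. It also returns each copy of an answer to $P_1$ that has no partner. UNION adds multiplicities, and SELECT restricts answers to $X$ and keeps duplicates.

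We regard OPT as an outer join with null-supplying operand $P_2$. Its answers are combined by union instead of concatenation, and padding leaves them unchanged.

**Definition 7 (Well-designed queries [18, 24]).** A variable is *new* at an occurrence of $P_1\ \mathrm{OPT}\ P_2$ if it occurs in $P_2$ but not in $P_1$. A pattern is *well-designed* if no variable that is new at an occurrence appears outside that occurrence. It is *weakly well-designed* if no such variable appears to the left of that occurrence. A query has either property if all the patterns in its union do.

**Remark 8.** A well-designed query without filters translates into an OJQ over one ternary table. Blocks become selections on products, with comparisons $A=A$ discarding stored nulls. Each OPT becomes a left join that equates the shared variables. These are never null, because they occur in the leftmost blocks of both operands. No null test is needed, so the undecidability result of [25] also applies to set equivalence of admissible OJQs.

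### 2.4 Equivalence and counting classes

**Definition 9 (Equivalence).** Two queries are *equivalent*, written $Q\equiv Q'$, if $Q(D)=Q'(D)$ as bags for every database $D$. A database on which they differ is a *counterexample*.

GapP consists of the differences of two $\#\mathrm P$ functions. A language is in $\mathrm{C_=P}$ if it is the zero set of a GapP function [10, 28]. The classes $\mathrm{GapP^{NP}}$ and $\mathrm{C_=P^{NP}}$ are obtained by adding an NP oracle. Unless stated otherwise, hardness refers to polynomial-time many-one reductions.

For a Boolean formula $\varphi(\vec x,\vec y)$, let $\mathrm{un}(\varphi)$ be the number of $\vec x$ for which no $\vec y$ satisfies $\varphi$. For a formula $\varphi(\vec x)$, let $\mathrm{gap}(\varphi)=\sum_{\vec x\models\varphi}(-1)^{x_1}$.

**Fact 10.**

- (a) $\mathrm{GapP^{NP}}$ is closed under subtraction, multiplication, and summation over all strings of a given polynomial length [10].
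- (b) Given $\varphi_0(\vec x,\vec y)$ and $\varphi_1(\vec x,\vec y)$, deciding whether $\mathrm{un}(\varphi_0)=\mathrm{un}(\varphi_1)$ is $\mathrm{C_=P^{NP}}$-hard.
- (c) Given a CNF $\varphi$, deciding whether $\mathrm{gap}(\varphi)=0$ is $\mathrm{C_=P}$-hard.
- (d) Every language in $\mathrm{C_=P^{NP}}$ has a randomized polynomial-time many-one reduction to a language in $\mathrm{C_=P}$. If $\mathrm{C_=P}$ is contained in the polynomial hierarchy, then the hierarchy collapses [27].

Item (b) follows from the Cook–Levin theorem, since every $\#\mathrm P^{\mathrm{NP}}$ function counts the witnesses of a coNP relation [16]. For (c), let $x_1$ select one of two $\#\mathrm P$ machines and apply the parsimonious Cook–Levin reduction.

### 2.5 Candidates and blockers

The *leaves* of a query are its occurrences of table names or triple patterns. A candidate is a way of producing an answer in which an outer join may pad a tuple whether or not it has a partner.

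**Definition 11 (Candidates).** Fix a database $D$. A *candidate* of a query is a non-empty partial map $\rho$ from its leaves to $D$, with image $\mathrm{rows}(\rho)$ and an output $\mathrm{out}(\rho)$, defined by induction.

1. Each stored row of a table $R$ is a candidate of $R$, with its tuple as output.
2. Each match $\mu$ of a block gives the candidate that sends each triple pattern to its image under $\mu$. The output is $\mu$.
3. A selection has the candidates of its operand whose outputs make the condition true. A projection has the candidates of its operand, with projected outputs. A union has the candidates of all its operands.
4. A product has the candidates $\rho_1\cup\rho_2$, where $\rho_i$ is a candidate of the $i$-th operand. The outputs are concatenated.
5. An outer join has the *matched* candidates $\rho_1\cup\rho_2$ for which $\mathrm{out}(\rho_1)$ and $\mathrm{out}(\rho_2)$ are partners, with the outputs combined. In addition, for each null-supplying operand, every candidate of the other operand is a *padded* candidate, with its output padded.

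The domain of $\rho$ determines which case applies at each operator. Hence we can check in polynomial time whether a partial map is a candidate, and compute its output. A query with at most $\ell$ leaves has at most $(|D|+1)^\ell$ candidates.

**Definition 12 (Blockers and faithful queries).** Suppose that a candidate $\rho$ is padded at some outer join of the query. That is, it restricts to a candidate $\rho_1$ of one operand and is undefined on the other operand $Q_2$. Every candidate $\beta$ of $Q_2$ whose output is a partner of $\mathrm{out}(\rho_1)$ is a *blocker* of $\rho$.

For $S\subseteq D$, the candidate $\rho$ is *live in $S$* if $\mathrm{rows}(\rho)\subseteq S$ and no blocker $\beta$ of $\rho$ has $\mathrm{rows}(\beta)\subseteq S$.

A query is *faithful* if the following holds for all $S\subseteq D$, for each null-supplying operand $Q_2$ of each of its outer joins, and for each candidate $\rho_1$ of the other operand:

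> If $\mathrm{out}(\rho_1)$ is a partner of the output of a candidate $\beta$ of $Q_2$ with $\mathrm{rows}(\beta)\subseteq S$, then $\mathrm{out}(\rho_1)$ has a partner in $Q_2(S)$.

A blocker need not be live itself. Faithfulness says that ignoring this does no harm, and so negation never has to be nested.

**Example 13.** Let $Q=\mathrm{LJ}_{R.A=R'.A}(R,R')$, and let $D$ consist of the rows $R(1)$ and $R'(1)$. There is a matched candidate with output $(1,1)$. There is also a padded candidate with output $(1,\bot)$, whose blocker is $R'(1)$. Only the first is live in $D$, and only the second is live in $\{R(1)\}$.

## 3 Faithful queries

All our upper bounds come from the next theorem. Sections 4 and 5 show that it applies to the two languages.

Call a set of foreign keys *acyclic* if the multigraph of references between tables has no directed cycle. Its *reach* is the largest number of directed paths that start at one table, counting the path of length zero.

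**Theorem 14.** *Let $Q,Q'$ be faithful queries of the same language, with at most $\ell$ leaves each.*

1. *Every counterexample $D$ contains a counterexample with fewer than $64\ell^2\log(2\ell)$ rows.*
2. *If $D$ satisfies an acyclic set of foreign keys of reach $c$, then it contains a counterexample that satisfies them and has fewer than $64c\ell^2\log(2c\ell)$ rows.*
3. *Deciding $Q\equiv Q'$ is in $\mathrm{C_=P^{NP}}$. This also holds over the databases that satisfy given keys, functional dependencies and non-null constraints.*

The constraints in item 3 are inherited by subsets, so items 1 and 2 preserve them automatically.

### 3.1 Counterexamples for faithful queries

**Lemma 15.** *If $Q$ is faithful and $S\subseteq D$, then $Q(S)$ is the bag of outputs of the candidates of $Q$ that are live in $S$.*

*Proof.* We use induction on $Q$, whose subqueries are also faithful. Candidates of tables and blocks have no blockers, so the claim holds for them. Selection, projection and union do not change blockers. A candidate $\rho_1\cup\rho_2$ of a product, or a matched candidate of an outer join, is live exactly when $\rho_1$ and $\rho_2$ both are. This accounts for all answers except the padded ones.

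Let $\rho_1$ be padded at the top operator, and let $Q_2$ be the operand on which it is undefined. It is live for $Q$ exactly when two things hold: it is live for its own operand, and no candidate $\beta$ of $Q_2$ with $\mathrm{rows}(\beta)\subseteq S$ has an output that is a partner of $\mathrm{out}(\rho_1)$.

If such a $\beta$ exists, then faithfulness gives a partner in $Q_2(S)$. Conversely, by induction, every partner in $Q_2(S)$ is the output of such a $\beta$. So the second condition says exactly that $\mathrm{out}(\rho_1)$ has no partner in $Q_2(S)$. ∎

Let $U$ be a finite set. A family $H$ of subsets of $U$ has *width at most $w$* if each member has at most $w$ elements. For $S\subseteq U$, put

$$f_H(S)=\mathbf 1[\,e\subseteq S\text{ for some }e\in H\,].$$

For a real function $f$ on the subsets of $U$ and for $V\subseteq U$, put

$$\Delta_Vf=\sum_{W\subseteq V}(-1)^{|W|}f(U\setminus W).$$

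**Lemma 16.** *If $H$ has width at most $w$, where $w\ge1$, then for every $m\ge0$,*

$$\sum_{V\subseteq U,\ |V|=m}|\Delta_Vf_H|\le(3w)^m.$$

*Proof.* We use induction on $m$, for all $U$ and $H$ at once. For $m=0$ the sum is $f_H(U)\le1$. Let $m\ge1$. If $H$ is empty, then $f_H=0$. Otherwise fix $e\in H$.

If $V\cap e=\emptyset$, then $f_H(U\setminus W)=1$ for all $W\subseteq V$. Since $V\ne\emptyset$, we get $\Delta_Vf_H=0$.

For the other sets $V$, let $U'=U\setminus e$. For $B\subseteq e$, define a family on $U'$ of width at most $w$ by

$$H_B=\{e'\setminus e: e'\in H,\ e'\cap B=\emptyset\}.$$

For $W'\subseteq U'$ we have $f_H(U\setminus(B\cup W'))=f_{H_B}(U'\setminus W')$, since both sides say that some member of $H$ avoids $B$ and $W'$. Write $V=A\cup V'$ with $\emptyset\ne A\subseteq e$ and $V'\subseteq U'$. Then

$$\Delta_Vf_H=\sum_{B\subseteq A}(-1)^{|B|}\Delta_{V'}f_{H_B},$$

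where the differences on the right are taken in $U'$.

There are at most $\binom wa2^a$ pairs $(A,B)$ with $|A|=a$. For each of them, the induction hypothesis bounds the sum of $|\Delta_{V'}f_{H_B}|$ over all $V'$ of size $m-a$. The total is therefore at most

$$\sum_{a=1}^{\min(w,m)}\binom wa2^a(3w)^{m-a}\le(3w)^m\left(\Big(1+\frac2{3w}\Big)^w-1\right)\le(3w)^m\big(\exp(2/3)-1\big)<(3w)^m.\qquad∎$$

**Lemma 17.** *Let $F$ be a real linear combination of at most $T$ functions $f_H$, where each $H$ has width at most $w$ and $w\ge1$. If $F(U)\ne0$ and $F(S)=0$ for all $S\subsetneq U$, then*

$$|U|<6w(\log T+1).$$

*Proof.* Let $n=|U|$. For every $V\subseteq U$ we have $\Delta_VF=F(U)\neq0$. Hence $\Delta_Vf_H$ is a non-zero integer for one of the given families $H$. By Lemma 16,

$$\binom nm\le T(3w)^m\qquad(0\le m\le n).$$

Take $m=\lfloor n/(6w)\rfloor$. If $m\ge1$, then $\binom nm\ge(n/m)^m\ge(6w)^m$, so $2^m\le T$. This last inequality also holds if $m=0$. Thus $n<6w(m+1)\le6w(\log T+1)$. ∎

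We also use the following estimate, proved in Appendix A. For $c,\ell,n\ge1$,

$$n<6\ell^2\log(16cn)\quad\Longrightarrow\quad n<64\ell^2\log(2c\ell).\tag{2}$$

*Proof of Theorem 14(1).* Let $U\subseteq D$ be an inclusion-minimal counterexample, and let $n=|U|$. We may assume $n\ge1$. Choose an answer $t$ whose multiplicities in $Q(U)$ and $Q'(U)$ differ. For $S\subseteq U$, let $F(S)$ be the multiplicity of $t$ in $Q(S)$ minus its multiplicity in $Q'(S)$. Then $F(U)\ne0$, and by minimality $F$ vanishes on all proper subsets of $U$.

Form the candidates of $Q$ and $Q'$ over $U$. For a candidate $\rho$, put

$$H_\rho=\{\mathrm{rows}(\rho)\},\qquad H'_\rho=\{\mathrm{rows}(\rho)\cup\mathrm{rows}(\beta):\beta\text{ is a blocker of }\rho\}.$$

A blocker of $\rho$ is defined only on leaves where $\rho$ is undefined. So both families have width at most $\ell$. Moreover,

$$\mathbf 1[\rho\text{ is live in }S]=f_{H_\rho}(S)-f_{H'_\rho}(S).\tag{3}$$

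By Lemma 15, $F$ is a signed sum of the functions (3), over the candidates of the two queries that have output $t$. Lemma 17 applies with $w=\ell$ and $T=4(n+1)^\ell$, and gives

$$n<6\ell\big(\ell\log(n+1)+3\big)\le6\ell^2\log(16n).$$

Now apply (2) with $c=1$. ∎

Item 2 is a variant of this argument and is proved in Appendix A.

### 3.2 Equivalence of faithful queries

*Proof of Theorem 14(3).* Let $N=\lceil64\ell^2\log(2\ell)\rceil$. By item 1, we only need to compare the queries on databases with at most $N$ rows. We first restrict the values that occur in them.

For OJQs, let $a$ be the largest arity of a table. Take $0$ and the constants of the queries. Add $aN$ equally spaced rationals in each gap between them, below the least, and above the greatest. Call the resulting set $K$. The values of any database with at most $N$ rows can be mapped into $K$ by an order-preserving injection that fixes the constants. Such a map commutes with query evaluation and preserves the constraints. For SPARQL, let $K$ consist of the constants of the queries and $3N$ further constants.

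The relevant databases $D$ and answers $t$ now have encodings of polynomial length. Let $\delta(D,t)$ be the multiplicity of $t$ in $Q(D)$ minus its multiplicity in $Q'(D)$. Put $\delta(D,t)=0$ if the encoding is invalid or $D$ violates a constraint.

By Lemma 15 with $S=D$, each multiplicity is the number of candidates that have output $t$ and no blocker. A machine can guess a partial map, check that it is a candidate with output $t$, and ask an NP oracle whether it has a blocker. Hence $\delta\in\mathrm{GapP^{NP}}$. By Fact 10(a),

$$g(Q,Q')=\sum_{D,t}\delta(D,t)^2$$

is in $\mathrm{GapP^{NP}}$ as well. It vanishes exactly when $Q\equiv Q'$. ∎

## 4 Outer-join queries (OJQs)

The results for SQL are collected in the following statement.

**Theorem 18.** *For admissible OJQs $Q,Q'$ with at most $\ell$ leaves each, the following are equivalent:*

1. *$Q\equiv Q'$.*
2. *$Q(D)=Q'(D)$ for every database $D$ with fewer than $64\ell^2\log(2\ell)$ rows.*

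*The bound is optimal up to a constant factor (Theorem 21), and deciding equivalence is $\mathrm{C_=P^{NP}}$-complete (Theorem 22). Equivalence remains decidable under keys, functional dependencies, non-null constraints and acyclic foreign keys.*

The upper bounds follow from Theorem 14 and Lemma 19 below. With foreign keys, we enumerate the databases up to the size in Theorem 14(2), restricting their values as in Section 3.2.

### 4.1 Counterexamples for OJQs

The next lemma rests on a familiar property of outer joins. It underlies Galindo-Legaria's normal form [11] and the weak monotonicity of well-designed patterns [1].

**Lemma 19.** *Every admissible OJQ is faithful.*

*Proof.* We claim that if $M$ is plain and $\rho$ is a candidate of $M$ with $\mathrm{rows}(\rho)\subseteq S$, then $\mathrm{out}(\rho)\sqsubseteq t$ for some $t\in M(S)$.

If $M$ has no outer join, then $\mathrm{out}(\rho)\in M(S)$ by a direct induction. Otherwise we use induction on $M$, whose subqueries are plain.

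- Projection, product and union preserve $\sqsubseteq$.
- If $M=\sigma_\theta(M_1)$, then $M_1$ contains an outer join. Hence $\theta$ has no null test, and (1) applies.
- Let $M$ be an outer join of $M_1$ and $M_2$, and let $\rho=\rho_1\cup\rho_2$ be matched. Choose $t_i\in M_i(S)$ with $\mathrm{out}(\rho_i)\sqsubseteq t_i$. By (1), $t_1$ and $t_2$ are partners, so $t_1t_2\in M(S)$.
- Let $\rho$ be padded instead, say with restriction $\rho_1$ to $M_1$. Choose $t_1\in M_1(S)$ with $\mathrm{out}(\rho_1)\sqsubseteq t_1$. Whether or not $t_1$ has a partner, some $t\in M(S)$ begins with $t_1$. Then $\mathrm{out}(\rho)\sqsubseteq t$. The other side of a full join is symmetric.

This proves the claim. Now consider an outer join in an admissible query, with null-supplying operand $Q_2$. Let $\beta$ be a candidate of $Q_2$ with $\mathrm{rows}(\beta)\subseteq S$. Since $Q_2$ is plain, $\mathrm{out}(\beta)\sqsubseteq t$ for some $t\in Q_2(S)$. The join condition has no null test. By (1), every partner of $\mathrm{out}(\beta)$ is therefore a partner of $t$. ∎

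Both lower bounds of this section use one construction. We write $\pi_{(0)}$ for the projection that replaces each tuple by the constant $0$.

**Lemma 20.** *Let $X_0,X_1,Y$ be OJQs and let $\theta_0,\theta_1$ be conditions. Let $u_b(D)$ count, with multiplicity, the tuples of $X_b(D)$ that have no $\theta_b$-partner in $Y(D)$. For $b\in\{0,1\}$, put*

$$Q_b=\pi_{(0)}\big(\mathrm{LJ}_{\theta_b}(X_b,Y)\big)\ \uplus\ \pi_{(0)}\big(\sigma_{\theta_{1-b}}(X_{1-b}\times Y)\big).$$

*Then $Q_0(D)=Q_1(D)$ if and only if $u_0(D)=u_1(D)$.*

*Proof.* Let $j_b$ be the number of pairs of $\theta_b$-partners in $X_b(D)\times Y(D)$. The bag $Q_b(D)$ consists of $j_0+j_1+u_b(D)$ copies of $(0)$. ∎

**Theorem 21.** *For each $k\ge2$, there are two inequivalent OJQs without null tests, with $4k$ leaves each, whose smallest counterexample has $k+k\lfloor\log k!\rfloor$ rows.*

*Proof.* Let $R$ be a unary table and $E$ a binary table. Put $r=\lfloor\log k!\rfloor$. Assign to the subsets $A\subseteq[r]$ distinct $k$-tuples $p_A$, each a permutation of $[k]$. We apply Lemma 20 to the following data.

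- $X_b$ selects from $R^k$ the tuples $p_A$ with $|A|\equiv b\pmod 2$.
- $Y$ selects from $E^k$ the combinations of $k$ rows whose first entries are all equal and whose second entries are pairwise different.
- $\theta_0=\theta_1$ says that, for some $A$, the left tuple is $p_A$ and the first entry of the right tuple belongs to $A$.

All these conditions are Boolean combinations of comparisons.

Call $y\in[r]$ *heavy* if $E$ contains rows $(y,z)$ for $k$ different non-null values $z$. Let $\mu$ be the product of the multiplicities of $1,\dots,k$ in $R$. Each $p_A$ has multiplicity $\mu$ in $R^k$, and it has no partner exactly when $A$ contains no heavy element. Hence

$$u_0-u_1=\mu\sum_{A\subseteq[r]}(-1)^{|A|}\prod_{y\in A}\big(1-\mathbf 1[y\text{ heavy}]\big)=\mu\prod_{y\in[r]}\mathbf 1[y\text{ heavy}].$$

This is non-zero exactly when $R$ contains $1,\dots,k$ and every $y\in[r]$ is heavy. The smallest such database has $k+kr$ rows. ∎

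### 4.2 Equivalence of OJQs

**Theorem 22.** *Equivalence of OJQs without null tests is $\mathrm{C_=P^{NP}}$-hard, even over a single unary table.*

*Proof.* We reduce from the problem in Fact 10(b). Let $\vec x$ and $\vec y$ have lengths $d,d'\ge1$. Let $B$ select the tuples $(0,1)$ and $(1,0)$ from $R\times R$. On any database these two tuples have the same multiplicity $\mu$, the product of the multiplicities of $0$ and $1$ in $R$.

Put $X_0=X_1=B^d$ and $Y=B^{d'}$. Obtain $\theta_b$ from $\varphi_b$ by replacing each variable with the comparison stating that the first entry of its copy of $B$ equals $1$.

If $\mu=0$, then $u_0=u_1=0$. If $\mu>0$, then each assignment to $\vec x$ is represented $\mu^d$ times in $X_b$, and each assignment to $\vec y$ is represented in $Y$. Hence $u_b=\mu^d\,\mathrm{un}(\varphi_b)$. The queries of Lemma 20 are thus equivalent exactly when $\mathrm{un}(\varphi_0)=\mathrm{un}(\varphi_1)$. ∎

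**Remark 23.** The size bound uses no property of comparisons other than (1). It therefore holds for any built-in predicates that are unknown on null arguments. Once the tables and null positions of a bounded number of rows are fixed, disagreement of the two queries is expressed by a quantifier-free formula in these predicates and equality. So equivalence is decidable whenever satisfiability of such formulas is, for example for linear arithmetic over the integers.

## 5 SPARQL queries with optional patterns

We again state the results first.

**Theorem 24.** *For weakly well-designed queries $Q,Q'$ with at most $\ell$ triple patterns each, the following are equivalent:*

1. *$Q\equiv Q'$.*
2. *$Q(D)=Q'(D)$ for every RDF graph $D$ with fewer than $64\ell^2\log(2\ell)$ triples.*

*Deciding equivalence is $\mathrm{C_=P^{NP}}$-complete, with hardness already for well-designed queries (Theorem 26). For well-designed queries without unions or filters, it is $\mathrm{C_=P}$-hard (Theorem 27).*

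By Fact 10(d), the last problem is complete for $\mathrm{C_=P}$ under randomized reductions. It lies outside the polynomial hierarchy unless the hierarchy collapses.

### 5.1 Counterexamples for SPARQL queries

The upper bounds in Theorem 24 follow from Theorem 14 and the next lemma.

**Lemma 25.** *Every weakly well-designed query is faithful.*

*Proof.* Consider an occurrence of $P_1\ \mathrm{OPT}\ P_2$, and let $B$ be the leftmost block of $P_2$.

Every variable shared by $P_1$ and $P_2$ occurs in $B$. Indeed, let $x$ occur in $P_2$ but not in $B$. Descending from $P_2$ through left operands, we reach an occurrence of OPT at which $x$ is new. The pattern $P_1$ lies to the left of this occurrence, so it does not contain $x$.

Now let $\beta$ be a candidate of $P_2$ with $\mathrm{rows}(\beta)\subseteq S$. Its restriction to $B$ gives a match $\nu$ of $B$ in $S$, and $\mathrm{out}(\beta)$ extends $\nu$. Each answer to the left operand of an OPT extends to an answer to that OPT. Hence $\nu$ extends to some $\mu\in P_2(S)$.

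The assignments $\mu$ and $\mathrm{out}(\beta)$ agree on the variables of $B$, and thus on all shared variables. So they have the same partners among the outputs of candidates of $P_1$. ∎

### 5.2 Equivalence of SPARQL queries

In this subsection $0,1,\mathsf p,\mathsf q$ are distinct constants.

**Theorem 26.** *Equivalence of well-designed queries with unions and filters is $\mathrm{C_=P^{NP}}$-hard.*

*Proof.* Take $\varphi_0,\varphi_1$ as in Fact 10(b). Let $X$ be the block with triple patterns $(\mathsf p,\mathsf p,0)$, $(\mathsf p,\mathsf p,1)$ and all $(\mathsf p,\mathsf p,x_i)$, and with a filter requiring each $x_i$ to be $0$ or $1$. Obtain $Y_b$ from $X$ by adding all $(\mathsf p,\mathsf p,y_j)$, and by also requiring that each $y_j$ is $0$ or $1$ and that $\varphi_b$ holds. Put

$$Q_b=\mathrm{SELECT}\ \emptyset\ \big((X\ \mathrm{OPT}\ Y_b)\ \mathrm{UNION}\ Y_{1-b}\big).$$

These queries are well-designed. They have no answers on a graph that lacks $(\mathsf p,\mathsf p,0)$ or $(\mathsf p,\mathsf p,1)$. On any other graph, $Q_b$ returns the empty assignment $s_0+s_1+\mathrm{un}(\varphi_b)$ times, where $s_b$ is the number of satisfying assignments of $\varphi_b$. So $Q_0\equiv Q_1$ exactly when $\mathrm{un}(\varphi_0)=\mathrm{un}(\varphi_1)$. ∎

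Without unions and filters, we can neither add two counts nor evaluate a formula directly. We obtain the cancellation we need from the symmetries of a block.

**Theorem 27.** *Equivalence of well-designed queries without unions or filters is $\mathrm{C_=P}$-hard. This holds even when the right operand of every OPT is a single block.*

*Proof.* Let $\varphi$ be a CNF in the variables $x_1,\dots,x_d$, and let $\Lambda$ be the set of its $2d$ possible literals. We construct queries that are equivalent exactly when $\mathrm{gap}(\varphi)=0$. The theorem then follows from Fact 10(c).

*Tests.* Form a list of pairs $(\Lambda_s^0,\Lambda_s^1)$ of subsets of $\Lambda$, indexed by $s\in[m]$. The list contains:

- $(C,\emptyset)$ for each clause $C$;
- one copy of $(\{\neg x_1\},\{x_1\})$;
- two copies of $(\{\neg x_i\},\{x_i\})$ for each $i>1$.

For $I\subseteq\Lambda$, put

$$\delta_s(I)=\mathbf 1[I\cap\Lambda_s^0\ne\emptyset]-\mathbf 1[I\cap\Lambda_s^1\ne\emptyset].$$

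The product $\prod_s\delta_s(I)$ vanishes unless $I$ contains exactly one literal of each variable and meets every clause. In that case $I$ is a satisfying assignment, and the product is $(-1)^{x_1}$. Hence, for every number $\eta$,

$$\sum_{I\subseteq\Lambda}\eta^{|I|}\prod_{s=1}^m\delta_s(I)=\eta^d\,\mathrm{gap}(\varphi).\tag{4}$$

*Queries.* Superscripts and the constants $0,1$ are added modulo 2. For $i,j\in\{0,1\}$, take variables $u_s^j$ for $1\le s\le m$ and $a_s^i$ for $1\le s<m$. For $b\in\{0,1\}$, let $B_b$ be the block

$$B_b=\{(a_{s-1}^i,\ u_s^j,\ a_s^{i+j}): s\in[m],\ i,j\in\{0,1\}\},$$

in which $a_0^i$ stands for the constant $i$ and $a_m^i$ stands for the constant $i+b$. For each literal $\lambda$, take a fresh variable $z_\lambda$ and put

$$L_\lambda=\{(\mathsf q,\mathsf q,z_\lambda)\}\cup\{(\mathsf p,\mathsf p,u_s^j):\lambda\in\Lambda_s^j\}.$$

With the literals listed as $\lambda_1,\dots,\lambda_{2d}$, let

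$$Q_b=\mathrm{SELECT}\ \emptyset\ \Big(\big(\cdots(B_b\ \mathrm{OPT}\ L_{\lambda_1})\cdots\big)\ \mathrm{OPT}\ L_{\lambda_{2d}}\Big).$$

The only new variable at the occurrence that introduces $L_\lambda$ is $z_\lambda$, and it appears nowhere else. So the queries are well-designed. They have polynomial size.

*Counting answers.* Fix a graph $D$, and let $F_b$ be the number of answers to $Q_b$, with multiplicity. Put $\alpha(v)=\mathbf 1[(\mathsf p,\mathsf p,v)\in D]$. Let $\nu$ be the number of $v$ with $(\mathsf q,\mathsf q,v)\in D$, and put $\eta=\max(\nu-1,0)$.

Let $h$ be a match of $B_b$. The block $L_\lambda$ has $\nu$ matches compatible with $h$ if $\alpha(h(u_s^j))=1$ whenever $\lambda\in\Lambda_s^j$, and it has none otherwise. An OPT with no compatible match keeps one answer, and the variables $z_\lambda$ are distinct. So $h$ contributes exactly

$$W(h)=\prod_{\lambda\in\Lambda}\Big(1+\eta\prod_{(s,j):\,\lambda\in\Lambda_s^j}\alpha(h(u_s^j))\Big)=\sum_{I\subseteq\Lambda}\eta^{|I|}\prod_{s=1}^m\ \prod_{j:\,I\cap\Lambda_s^j\ne\emptyset}\alpha(h(u_s^j))$$

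answers. The second equality uses $\alpha^2=\alpha$.

*Symmetries.* For $g\in\{0,1\}^m$, write $|g|=g_1+\dots+g_m \bmod 2$. The permutation of variables

$$u_s^j\mapsto u_s^{j+g_s},\qquad a_s^i\mapsto a_s^{i+g_1+\dots+g_s}$$

maps $B_{|g|}$ onto $B_0$. Composing with it gives a bijection $h\mapsto h^g$ from the matches of $B_0$ to those of $B_{|g|}$. Each parity is attained by $2^{m-1}$ vectors $g$, so

$$2^{m-1}(F_0-F_1)=\sum_{h\in B_0(D)}\ \sum_{g\in\{0,1\}^m}(-1)^{|g|}\,W(h^g).$$

Expand $W$, and fix $h$ and $I$. The sum over $g$ then factors over $s$. With $\alpha_j=\alpha(h(u_s^j))$ and $J=\{j:I\cap\Lambda_s^j\ne\emptyset\}$, the factor for $s$ is

$$\prod_{j\in J}\alpha_j-\prod_{j\in J}\alpha_{j+1}=\delta_s(I)\,(\alpha_0-\alpha_1),$$

as one checks for each of the four sets $J$. By (4),

$$2^{m-1}(F_0-F_1)=\eta^d\,\mathrm{gap}(\varphi)\sum_{h\in B_0(D)}\prod_{s=1}^m\big(\alpha(h(u_s^0))-\alpha(h(u_s^1))\big).\tag{5}$$

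If $\mathrm{gap}(\varphi)=0$, then (5) gives $F_0=F_1$ on every graph, so $Q_0\equiv Q_1$.

*The converse.* Take

$$D=\{(i,j,i+j):i,j\in\{0,1\}\}\cup\{(\mathsf p,\mathsf p,0),(\mathsf q,\mathsf q,0),(\mathsf q,\mathsf q,1)\}.$$

Here $\eta=1$, $\alpha(0)=1$ and $\alpha(1)=0$. We determine the matches $h$ of $B_0$ by induction on $s$.

Suppose that $h(a_{s-1}^i)=i+\varepsilon$ for both $i$, which holds with $\varepsilon=0$ when $s=1$. Every triple of $D$ that begins with $0$ or $1$ has the form $(i,j,i+j)$. So $h(u_s^j)\in\{0,1\}$ and

$$h(a_s^{i+j})=i+\varepsilon+h(u_s^j)\qquad\text{for all }i,j.$$

With $g_s=h(u_s^0)$, these equations say exactly that $h(u_s^j)=j+g_s$ and $h(a_s^i)=i+\varepsilon+g_s$. The constants at $s=m$ require $|g|=0$.

Thus $B_0$ has one match for each of the $2^{m-1}$ vectors $g$ with $|g|=0$. For each match, the product in (5) is $\prod_s(-1)^{g_s}=1$. Hence $F_0-F_1=\mathrm{gap}(\varphi)$ on this graph, and $Q_0\equiv Q_1$ implies $\mathrm{gap}(\varphi)=0$. ∎

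## 6 Concluding remarks

For well-designed SPARQL with projection, keeping duplicates turns an undecidable equivalence problem into a decidable one. Set equivalence asks whether two multiplicities always vanish together. Bag equivalence asks whether their difference is always zero, and Lemma 17 shows that a failure of this linear identity is visible on few rows.

Three questions remain.

1. For well-designed queries without unions or filters, our bounds $\mathrm{C_=P}$ and $\mathrm{C_=P^{NP}}$ meet only under randomized reductions. What is the complexity under deterministic reductions?
2. The queries of Theorem 21 have few leaves but long conditions. Is there a smaller bound on counterexamples when all conditions are conjunctions of equalities?
3. Which classes of cyclic foreign keys keep bag equivalence of admissible OJQs decidable?

## Appendix A. Proofs deferred from Section 3

*Proof of (2).* Let $\lambda=\log(2c\ell)\ge1$ and $n_0=64\ell^2\lambda$. Then

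$$\log(16cn_0)=10+\log c+2\log\ell+\log\lambda\le8+2\lambda+\log\lambda\le10\lambda,$$

because $\log\lambda\le8(\lambda-1)$. So $n_0/\log(16cn_0)>6\ell^2$. The function $x/\log(16cx)$ is increasing for $x\ge1$. Therefore $n/\log(16cn)<6\ell^2$ implies $n<n_0$. ∎

*Proof of Theorem 14(2).* For each row of $D$ and each foreign key that requires it to reference another row, fix one referenced row of $D$. For $S\subseteq D$, let $\mathrm{cl}(S)$ consist of the rows reachable from $S$ by zero or more of these references. Then $\mathrm{cl}(S)$ satisfies the foreign keys, and $|\mathrm{cl}(S)|\le c|S|$.

Choose an inclusion-minimal $U\subseteq D$ such that $\mathrm{cl}(U)$ is a counterexample, and let $n=|U|$. We may assume $n\ge1$. Choose an answer $t$ whose two multiplicities differ on $\mathrm{cl}(U)$. For $S\subseteq U$, let $F(S)$ be their difference on $\mathrm{cl}(S)$. Then $F(U)\ne0$, and $F$ vanishes on the proper subsets of $U$.

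Form the candidates over $\mathrm{cl}(U)$. By Lemma 15 and (3), $F$ is a signed sum of at most $4(cn+1)^\ell$ functions $S\mapsto f_H(\mathrm{cl}(S))$, where each $H$ has width at most $\ell$. Put

$$H^*=\{\gamma\subseteq U:|\gamma|\le\ell\text{ and }\mathrm{cl}(\gamma)\text{ contains a member of }H\}.$$

If a member of $H$ lies in $\mathrm{cl}(S)$, then each of its at most $\ell$ rows is reachable from one row of $S$. Hence $f_H(\mathrm{cl}(S))=f_{H^*}(S)$ for all $S\subseteq U$. Lemma 17 gives

$$n<6\ell\big(\ell\log(cn+1)+3\big)\le6\ell^2\log(16cn).$$

By (2), $n<64\ell^2\log(2c\ell)$. The counterexample $\mathrm{cl}(U)$ has at most $cn$ rows. ∎
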